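\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\dir}{dir}

\begin{document}

\title{Short proofs for the sequential nearest-neighbor coloring of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let the vertices of a regular tree arrive in random order, each one copying the color of a nearest vertex that is already present. Basdevant and Singh proved that the resulting genealogy consists of infinitely many one-ended trees with pairwise distinct directions. They also proved that, on a tall finite tree with a blue root and red leaves, the blue color reaches a neighbor of a leaf with high probability. We give short, self-contained proofs of both theorems. The first needs only the asymptotics of a single ancestral path and a mass transport identity. The second reduces to one explicit integral, which also shows that the probability of failure is exponentially small in the height.
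\end{abstract}

\section{Introduction}

In the sequential nearest-neighbor coloring of a graph, vertices arrive at random times and each newcomer adopts the color of a closest earlier vertex. Recording who copied whom produces a random forest, the genealogy of the coloring.

\medskip

In Euclidean space, this forest is known as the on-line nearest-neighbor graph \cite{PW,LM}, and the coloring was studied in \cite{Preater,Aldous,BBCS}. Huang \cite{Huang} recently considered the forest on $\Z$ and showed that it is a single one-ended tree. On regular trees, the model was analyzed by Basdevant and Singh \cite{BS}, who found a very different picture. This note gives simpler proofs of their structure theorem for the genealogy and of their theorem on the root-versus-leaves coloring (Theorems~1 and~5 of \cite{BS}). No result of \cite{BS} is assumed. Their other theorems, on finitely many seeds, are not revisited.

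\medskip

Let $\T$ be the $(K+1)$-regular tree, $K\ge2$, with root $o$, graph distance $d$ and height $|v|:=d(o,v)$. Balls and spheres are written $B(v,r)$ and $S(v,r)$. The subtree $\T_v$ consists of the vertices $x$ such that $v$ lies on the geodesic $[o,x]$. The set of rays from $o$ is $\partial\T$, and $\partial\T_v$ is the set of those passing through $v$.

The vertices receive i.i.d.\ arrival times $\tau_v>0$ with a continuous distribution function $F$. Some vertices may be declared \emph{seeds}: they arrive at time $0$ and have a prescribed color. Any other vertex $v$ has a \emph{parent} $p(v)$, chosen uniformly among the closest vertices that arrive before $v$, and takes the color of $p(v)$. The edges $(v,p(v))$ form the \emph{genealogical graph}. It is a forest, since the latest vertex of a cycle would have two parents. We write
\[
r(v):=d(v,p(v)),\qquad \Gamma(v):=(v,p(v),p^{(2)}(v),\dots),\qquad D(v):=\{x:\ v\in\Gamma(x)\}
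\]
for the jump length, the ancestral path and the set of descendants of $v$. Two vertices lie in the same component exactly when their ancestral paths meet.

\subsection{Main results}

\subsubsection{The genealogical graph on the infinite tree}

\begin{theorem}[\textbf{No seeds}]\label{thm:forest}
Let $\G$ be the genealogical graph on $\T$ without seeds. Almost surely:
\begin{enumerate}
\item $\G$ has infinitely many components. More precisely, for some $\theta=\theta(K)>0$, the number $N_n$ of components meeting $S(o,n)$ satisfies $\liminf_n N_n/\sharp S(o,n)\ge\theta$.
\item Every component is an infinite one-ended tree: for each $v$, the path $\Gamma(v)$ is infinite and the set $D(v)$ is finite. Moreover, $\E[\sharp D(v)\mid\tau_v]=1/F(\tau_v)<\infty$.
\item Every component $\mathcal C$ has a direction $\dir\mathcal C\in\partial\T$: for all $v\in\mathcal C$ and all $w$ on the ray $\dir\mathcal C$, the path $\Gamma(v)$ eventually stays in $\T_w$.
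\item For every $v$, some component has its direction in $\partial\T_v$.
\item Distinct components have distinct directions.
\end{enumerate}
\end{theorem}

\subsubsection{Coloring a finite tree from its root and its leaves}

Now color $\T^{(\ell)}:=B(o,\ell)$ from a blue seed at $o$ and red seeds at all the leaves, using the same arrival times and the same tie-breaking for every $\ell$. Let $B^{(\ell)}$ and $R^{(\ell)}$ be the final blue and red sets, and put
\[
M_\ell:=\max\{|v|:\ v\in B^{(\ell)}\},\qquad m_\ell:=\min\{|v|:\ v\in R^{(\ell)}\}.
\]
Let $\mathcal U$ be the component of $o$ in the genealogical graph on $\T$ whose only seed is $o$.

\begin{theorem}[\textbf{Blue root, red leaves}]\label{thm:finite}
Almost surely, $B^{(\ell)}$ increases to $\mathcal U$. Thus the coloring converges locally to the one in which $\mathcal U$ is blue and all other components are red. The sequence $(m_\ell)$ converges a.s.\ to a finite limit $m_\infty$, and
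\begin{equation}\label{eq:min}
\P(m_\infty=1)=\inf_{\ell\ge1}\P(m_\ell=1)>0.
\end{equation}
Finally, there is $c=c(K)>0$ such that, for all large $\ell$,
\begin{equation}\label{eq:max}
\P(M_\ell=\ell-1)\ge1-e^{-c\ell}.
\end{equation}
In particular, almost surely $M_\ell=\ell-1$ for all large $\ell$, and $M_\ell\to\infty$.
\end{theorem}

These statements contain those of \cite{BS}. They add the exact mean in Item~2 and the rate in \eqref{eq:max}, where \cite{BS} obtains finiteness of the mean and convergence of the probability to $1$.

\subsection*{Outline of the paper}

Section~\ref{s:process} describes one ancestral path. The exploration we use, the observation that the subtree ahead of it is untouched, and the first two asymptotics of Proposition~\ref{prop:path} come from \cite{BS}, where they are obtained through the inter-arrival times of a record process. We work instead with the arrival times of the ancestors, whose logarithms form a Poisson process, as in Aldous's planar model \cite{Aldous}.

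\medskip

Section~\ref{s:forest} proves Theorem~\ref{thm:forest}. The main simplification concerns Item~5. In \cite{BS}, it requires a joint exploration of two paths, a $2$-record process, a comparison with a random walk and a restart argument. Here it is a deterministic consequence of the one-path asymptotics: there is no room for two disjoint paths along the same ray. Items~1 and~4 are deduced from a positive escape probability as in \cite{BS}, but this positivity now comes from a one-vertex modification, of the finite-energy kind familiar in percolation. For Item~2, mass transport \cite{BLPS} replaces an enumeration of lines of descent. This count is not new: Huang uses it on $\Z$ \cite[Theorem~4.8]{Huang}.

\medskip

Section~\ref{s:local} treats the local limit, by the coupling of \cite{BS}, and Section~\ref{s:leaves} proves \eqref{eq:max}. As in \cite{BS}, the blue color travels by jumps of somewhat less than half the remaining height. There, the jumps are produced by a recursion over partially colored subtrees and a Galton--Watson comparison. Here, we sum the probabilities of explicit disjoint events.

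\section{The genealogical process}\label{s:process}

Only the order of the arrival times matters. Replacing $\tau_v$ by $F(\tau_v)$, we take them uniform on $(0,1)$ until Section~\ref{s:leaves}. In this section and the next there are no seeds. We often use the bound $\sharp B(v,k)\le3K^k$.

\subsection{The exploration}

To break ties, give each vertex $x$ an order $\prec_x$ on $\T\setminus\{x\}$ that lists the spheres around $x$ by increasing radius, each sphere in uniform random order. These orders are independent of one another and of the times. The vertex $x$ \emph{inspects} the other vertices in the order $\prec_x$ and stops at the first one that is earlier than itself, which is $p(x)$. Almost surely, this search ends for every $x$.

The \emph{exploration from $v$} performs the searches of $v,p(v),p^{(2)}(v),\dots$ in turn. Let $W(v)$ consist of $v$ and all the vertices inspected. When $x$ inspects $z$, it has already inspected every vertex strictly between $x$ and $z$. Hence \emph{the set revealed by an exploration is connected at every moment}.

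For the exploration from $o$, write
\[
V_n:=p^{(n)}(o),\qquad t_n:=\tau_{V_n},\qquad r_n:=r(V_n),\qquad b_n:=|V_n|-|V_n\wedge V_{n+1}|,
\]
where $x\wedge y$ is the last common vertex of $[o,x]$ and $[o,y]$. Thus the $n$-th jump makes $b_n$ steps toward the root and then $r_n-b_n$ steps away from it. Let $W_n$ consist of $o$ and the vertices inspected by $V_0,\dots,V_{n-1}$. Let $\F_n$ be generated by the orders of $V_0,\dots,V_{n-1}$ and the times revealed on $W_n$.

\begin{lemma}\label{lem:step}
Given $\F_n$, the ratio $t_{n+1}/t_n$ is uniform on $(0,1)$ and, for every integer $k\ge1$,
\[
\P(r_n\le k\mid\F_n)\le3K^kt_n,\qquad
\P(r_n>k\mid\F_n)\le e^{-K^kt_n},\qquad
\P(b_n\ge k\mid\F_n)\le K^{-k}.
\]
\end{lemma}

\begin{proof}
The smallest time on $W_n$ is $t_n$. Given $\F_n$, the times outside $W_n$ are i.i.d.\ uniform, and the order $\prec_{V_n}$ is independent of them and has its original law. So $V_{n+1}$ is the first vertex outside $W_n$, in this order, whose time is below $t_n$. This gives the law of $t_{n+1}/t_n$, and a union bound over $B(V_n,k)$ gives the first inequality.

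For $n\ge1$, the set revealed just before $V_n$ is found is $W_n\setminus\{V_n\}$. It is connected and contains $o$, so it misses $\T_{V_n}$. Therefore, for all $n\ge0$ and $r\ge1$, the set $S(V_n,r)\setminus W_n$ has at least $K^r$ elements. This gives $\P(r_n>k\mid\F_n)\le(1-t_n)^{K^k}$, hence the second inequality.

Finally, given $\F_n$ and $r_n=r$, the vertex $V_{n+1}$ is uniform on $S(V_n,r)\setminus W_n$ by exchangeability. At most $K^{r-k}$ geodesics of length $r$ from $V_n$ begin with $k$ steps toward $o$. The third inequality follows.
\end{proof}

In particular,
\begin{equation}\label{eq:poisson}
(-\log t_n)_{n\ge0}\ \text{ are the points of a Poisson process of rate $1$ on }(0,\infty).
\end{equation}

\subsection{Asymptotics of an ancestral path}

Set $\alpha:=1/\log K$.

\begin{prop}\label{prop:path}
Almost surely, for every vertex $v$, there is a ray $\xi\in\partial\T$ such that the path $\Gamma(v)=(V_n)_{n\ge0}$ satisfies
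\[
r(V_n)\sim\alpha n,\qquad |V_n|\sim\frac{\alpha n^2}{2},\qquad d(V_n,\xi)=o(n).
\]
\end{prop}

\begin{proof}
Moving the root changes heights by a bounded amount and rays by finitely many vertices. By transitivity, we may therefore take $v=o$.

By \eqref{eq:poisson} and the law of large numbers, $t_n=e^{-n+o(n)}$ a.s. Fix $\varepsilon\in(0,1)$. The three bounds of Lemma~\ref{lem:step}, taken respectively at
\[
k=\lceil(1-\varepsilon)\alpha n\rceil,\qquad k=\lceil(1+\varepsilon)\alpha n\rceil,\qquad k=\lceil\varepsilon n\rceil,
\]
are then a.s.\ summable in $n$. By L\'evy's conditional Borel--Cantelli lemma, if $\mathcal A_n\in\F_{n+1}$ and $\sum_n\P(\mathcal A_n\mid\F_n)<\infty$ a.s., then a.s.\ only finitely many $\mathcal A_n$ occur. Hence $r_n\sim\alpha n$ and $b_n=o(n)$. It follows that $|V_{n+1}|-|V_n|=r_n-2b_n\sim\alpha n$, and so $|V_n|\sim\alpha n^2/2$.

The vertex $z_n:=V_n\wedge V_{n+1}$ has height $|V_n|-b_n$, which is eventually strictly increasing. Both $z_n$ and $z_{n+1}$ lie on $[o,V_{n+1}]$, so $z_{n+1}\in\T_{z_n}$ for large $n$. Thus all but finitely many $z_n$ lie on one ray $\xi$, and $d(V_n,\xi)\le b_n=o(n)$ for large $n$.
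\end{proof}

\section{The graph $\G$ without seeds}\label{s:forest}

\subsection{Proof of Theorem \ref{thm:forest}, Item 3}

In Proposition~\ref{prop:path}, the geodesic $[o,V_n]$ follows $\xi$ up to height $|V_n|-d(V_n,\xi)$, which tends to infinity. So $\Gamma(v)$ eventually stays in $\T_w$ for each $w$ on $\xi$. Paths in the same component merge, and therefore have the same ray. \qed

\subsection{Proof of Theorem \ref{thm:forest}, Items 1 and 4}

By symmetry, $\pi(k):=\P(y\notin W(x))$ depends only on $k=d(x,y)$.

\begin{lemma}\label{lem:escape}
We have $\theta:=\pi(1)>0$.
\end{lemma}

\begin{proof}
Let $w$ be the neighbor of $o$ on the limiting ray of $\Gamma(o)$. For large $n$ we have $V_n\in\T_w$ and $r_n<|V_n|$, so $V_n$ inspects only vertices of $\T_w$. Hence $W(o)\setminus\T_w$ is a.s.\ finite, and $\pi(k)>0$ for some $k\ge1$.

Take the least such $k$, and suppose that $k\ge2$. Fix neighbors $x,y$ with $|x|=k$ and $|y|=k-1$, and let
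\[
\mathcal A:=\{o\notin W(x),\ y\notin\Gamma(x)\}.
\]
If $y\in\Gamma(x)$, then $W(y)\subset W(x)$, and $o\in W(y)$ a.s.\ because $\pi(k-1)=0$. Thus $\P(\mathcal A)=\pi(k)>0$.

On $\mathcal A$, the vertex $y$ is rejected each time the exploration from $x$ inspects it. So $\mathcal A$ remains true if we increase $\tau_y$ or change $\prec_y$. By Fubini's theorem, with positive probability $\mathcal A$ holds, $\tau_y>\tau_x$, and $x$ comes first in $\prec_y$. In that case $W(y)=\{y\}\cup W(x)$ does not contain $o$. This contradicts $\pi(k-1)=0$.
\end{proof}

For $u\neq o$, let $\mathcal E_u:=\{W(u)\subset\T_u\}$. By connectedness, $\mathcal E_u$ says that the exploration from $u$ never inspects the neighbor of $u$ toward the root. Hence $\P(\mathcal E_u)=\theta$. This event is decided by the times and orders of the vertices of $\T_u$, so the events $\mathcal E_u$, $u\in S(o,n)$, are independent.

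By Chebyshev's inequality and the Borel--Cantelli lemma, the proportion of these events that occur tends a.s.\ to $\theta$. The corresponding ancestral paths stay in disjoint subtrees, so they belong to distinct components. This proves Item~1.

For $v\ne o$, the set $\T_v\cap S(o,n)$ provides $K^{n-|v|}$ independent trials. Letting $n\to\infty$, we see that a.s.\ $\mathcal E_u$ occurs for some $u\in\T_v$. The direction of $\Gamma(u)$ then lies in $\partial\T_v$. This proves Item~4, the case $v=o$ being trivial. \qed

\subsection{Proof of Theorem \ref{thm:forest}, Item 5}

Of two distinct vertices $x$ and $y$, the later one jumps a distance at most $d(x,y)$. Thus
\begin{equation}\label{eq:packing}
d(x,y)\ge\min\{r(x),r(y)\}.
\end{equation}

Work on the event of Proposition~\ref{prop:path}, and suppose that two disjoint ancestral paths $(U_m)$ and $(V_n)$ have the same direction $\xi$. For large $m$, choose $n=n(m)$ with
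\[
|V_n|\le|U_m|<|V_{n+1}|.
\]
Heights along both paths obey the same asymptotics, so $n\sim m$. The three vertices $V_n,U_m,V_{n+1}$ therefore have jump lengths $\alpha m+o(m)$, and \eqref{eq:packing} gives
\[
d(V_n,U_m)+d(U_m,V_{n+1})\ge2\alpha m-o(m).
\]
On the other hand, all three lie within $o(m)$ of $\xi$. Their mutual distances thus equal their height differences up to $o(m)$, and
\[
d(V_n,U_m)+d(U_m,V_{n+1})=|V_{n+1}|-|V_n|+o(m)\le r(V_n)+o(m)=\alpha m+o(m).
\]
This is a contradiction for large $m$. \qed

\subsection{Proof of Theorem \ref{thm:forest}, Item 2}

Ancestral paths are infinite because every vertex has a parent. For every $x$, some automorphism of $\T$ exchanges $o$ and $x$, and it preserves the law of the times and orders. Hence, for measurable $f\ge0$,
\begin{align*}
\E\big[f(\tau_o)\,\sharp D(o)\big]
&=\sum_{n\ge0}\sum_{x\in\T}\E\big[f(\tau_o)\mathbf 1_{\{p^{(n)}(x)=o\}}\big]
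=\sum_{n\ge0}\sum_{x\in\T}\E\big[f(\tau_x)\mathbf 1_{\{p^{(n)}(o)=x\}}\big]\\
&=\sum_{n\ge0}\E[f(t_n)]=\int_0^1f(t)\,\frac{dt}{t},
\end{align*}
where the last equality is \eqref{eq:poisson}. Since $\tau_o$ is uniform, this means that $\E[\sharp D(o)\mid\tau_o]=1/\tau_o$. In particular $D(o)$ is a.s.\ finite. By transitivity, the same holds at every vertex. \qed

\section{The local limit}\label{s:local}

We prove the part of Theorem~\ref{thm:finite} that precedes \eqref{eq:max}. Ties in $\T^{(\ell)}$ are broken by the restrictions of the orders $\prec_x$.

Let $|v|<\ell$. Compare the exploration from $v$ in $\T^{(\ell)}$ with the one in $\T$ with the single seed $o$. They agree until the latter first inspects a vertex of height at least $\ell$. If this happens, that vertex has height exactly $\ell$ by connectedness. It is a red seed of $\T^{(\ell)}$, so $v$ is red. If it never happens, the ancestral path stays in a finite set and must end at $o$, so $v$ is blue.

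Thus $B^{(\ell)}$ is the set of $v\in\mathcal U$ whose exploration stays in $B(o,\ell-1)$. The exploration from a vertex of $\mathcal U$ is finite, so $B^{(\ell)}$ increases to $\mathcal U$. Consequently, $m_\ell$ increases to $m_\infty=\inf\{|v|:\ v\notin\mathcal U\}$, and the events $\{m_\ell=1\}$ decrease to $\{m_\infty=1\}$.

On $\mathcal E_u$, the exploration from $u$ never inspects $o$. It is then unaffected by the seed, and $u\notin\mathcal U$. Almost surely some $\mathcal E_u$ occurs, so $m_\infty<\infty$. Taking $|u|=1$ gives $\P(m_\infty=1)\ge\theta$, which proves \eqref{eq:min}. \qed

\section{Reaching the leaves}\label{s:leaves}

It remains to prove \eqref{eq:max}. The last sentence of Theorem~\ref{thm:finite} then follows by the Borel--Cantelli lemma. From now on, the times of the non-seed vertices are exponential with parameter~$1$.

The idea is the following. At distance $k$ from the leaves, we allow of order $k$ different jump lengths. Among so many levels, some vertex is unusually early for its level, and is therefore likely to find the surrounding ball still empty. Each jump then costs only a factor $1-O(1/k)$, and the product of these factors is bounded below because $k$ decreases geometrically.

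\subsection{Ladders}

For $k\ge3$, let $J_k:=\{j\in\Z:\ 2k/5-1\le j<k/2\}$. Then $k/10\le\sharp J_k\le k$, and every $j\in J_k$ satisfies
\begin{equation}\label{eq:J}
1\le j<k-j\le\frac{3k}{5}+1\le\frac{14k}{15}.
\end{equation}
Set $a:=\lfloor\log_K\ell\rfloor$ and $j_*:=\min J_\ell$, and take $\ell$ so large that $a\ge1$ and $j_*>2a$. Fix $w\in S(o,a)$.

A \emph{ladder} in $\T_w$ is a sequence $y=(y_1,\dots,y_n)$ obtained as follows. Start from $y_0:=o$. As long as $k_i:=\ell-|y_{i-1}|$ is at least $3$, choose a vertex $y_i$ in
\[
L_i:=\{z\in\T_w\cap\T_{y_{i-1}}:\ |z|-|y_{i-1}|\in J_{k_i}\}.
\]
By \eqref{eq:J}, the procedure stops with $|y_n|=\ell-2$. Put
\[
j_i:=d(y_{i-1},y_i),\qquad A_i:=\big(B(y_i,j_i)\cap\T_w\big)\setminus\{y_{i-1}\}.
\]
Since $j_i<k_i-j_i=\ell-|y_i|$, the ball $B(y_i,j_i)$ contains no leaf. In particular, $A_i$ and $L_i$ contain no seed. We call the ladder \emph{open} if
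\begin{itemize}
\item[(i)] $\tau_{y_1}<\dots<\tau_{y_n}$;
\item[(ii)] $\tau_z\ge\tau_{y_i}$ for all $i$ and all $z\in A_i$;
\item[(iii)] $K^{|z|}\tau_z\ge K^{|y_i|}\tau_{y_i}$ for all $i$ and all $z\in L_i$.
\end{itemize}
Conditions (i) and (ii) will carry the blue color along the ladder. Condition (iii) determines $y_i$ from $y_{i-1}$, so that a.s.\ \emph{at most one ladder in $\T_w$ is open}.

\begin{prop}\label{prop:ladder}
There is $\delta=\delta(K)>0$ such that $\T_w$ contains an open ladder with probability at least $\delta$.
\end{prop}

\begin{proof}[Proof of \eqref{eq:max}, assuming Proposition \ref{prop:ladder}]
For each $x$ at height $\ell-2$, fix a neighbor $x^+$ at height $\ell-1$. Let $\mathcal S_w$ be the event that $\T_w$ contains an open ladder $y$ such that $y_n$ comes first in the order $\prec_{y_n^+}$. The orders are independent of the times, so $\P(\mathcal S_w)\ge\delta/(K+1)$. The event $\mathcal S_w$ involves only the times and orders of vertices of $\T_w$. These events are therefore independent, and there are at least $K^a\ge\ell/K$ of them.

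Let $\mathcal B$ be the event that, for some $w\in S(o,a)$, some vertex of $B(o,2a)\setminus\{o\}$ arrives before all the $K^{j_*-a}$ vertices of $\T_w$ at height $j_*$. By a union bound,
\[
\P(\mathcal B)\le3K^a\cdot3K^{2a}\cdot K^{a-j_*}\le9\ell^4K^{1-2\ell/5}.
\]

Suppose that $\mathcal S_w$ holds and $\mathcal B$ does not. We follow the blue color down the open ladder.
\begin{itemize}
\item A vertex $z\notin\T_w$ in $B(y_1,j_1)$ satisfies $|z|\le2|z\wedge y_1|<2a$. By (iii), $y_1$ arrives no later than any vertex of $\T_w$ at height $j_*$. As $\mathcal B$ fails, $y_1$ therefore arrives before every such $z\neq o$. Together with (ii), this shows that $o$ is the only vertex of $B(y_1,j_1)$ earlier than $y_1$. Hence $p(y_1)=o$.
\item For $i\ge2$, we have $B(y_i,j_i)\subset\T_{y_{i-1}}\subset\T_w$, so this ball equals $A_i\cup\{y_{i-1}\}$. By (i) and (ii), $p(y_i)=y_{i-1}$.
\item The vertex $y_n^+$ belongs to $A_n$, so it arrives after $y_n$. It inspects $y_n$ first, and so $p(y_n^+)=y_n$.
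\end{itemize}
Thus $y_n^+$ is blue and $M_\ell=\ell-1$. We conclude that
\[
\P(M_\ell\ne\ell-1)\le\Big(1-\frac{\delta}{K+1}\Big)^{\ell/K}+9\ell^4K^{1-2\ell/5},
\]
which implies \eqref{eq:max}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ladder}}

Fix a ladder $y$ and set
\[
\mu_i:=\sum_{z\in L_i}K^{|y_i|-|z|},\qquad\lambda_i:=\mu_i+\sharp A_i.
\]
Observe that $1/\mu_i$ is the probability of picking $y_i$ when a vertex $z\in L_i$ is sampled with weight $K^{-|z|}$. Sampling $y_1,y_2,\dots$ in this way produces a random ladder, so
\begin{equation}\label{eq:total}
\sum_y\ \prod_{i=1}^n\frac1{\mu_i}=1.
\end{equation}
We show that each ladder is open with probability at least a constant times its weight in \eqref{eq:total}.

\medskip

Condition on $\tau_{y_i}=s_i$ for all $i$, where $s_1<\dots<s_n$. The only ladder vertices that can lie in $A_i\cup L_i$ are the $y_h$ with $h\ge i$, and these satisfy (ii) and (iii) automatically. On any other vertex $z$, the two conditions impose lower bounds on $\tau_z$: the bound $s_i$ if $z\in A_i$, and the bound $K^{|y_i|-|z|}s_i$ if $z\in L_i$. The probability that $\tau_z$ exceeds all its bounds is at least $e^{-\sigma}$, where $\sigma$ is their sum. Multiplying over $z$, and including the density $e^{-s_i}$ of $\tau_{y_i}$ as the term for $y_i\in A_i$, we get
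\begin{equation}\label{eq:integral}
\P(y\text{ is open})\ge\int_{0<s_1<\dots<s_n}e^{-\sum_i\lambda_is_i}\,ds=\prod_{i=1}^n\frac1{\lambda_i+\dots+\lambda_n}.
\end{equation}
The equality follows by integrating over the increments $s_i-s_{i-1}$, with $s_0:=0$.

\medskip

Counting $L_i$ level by level gives $\mu_1=K^{j_1-a}\,\sharp J_\ell$, and $\mu_i=K^{j_i}\,\sharp J_{k_i}$ for $i\ge2$. Recall that $K^a\le\ell$ and that, by \eqref{eq:J}, the numbers $k_i\ge3$ decrease by a factor at least $15/14$ at each step. Hence
\begin{equation}\label{eq:sum}
\sum_{i=1}^n\frac{K^{j_i}}{\mu_i}\le10+\sum_{i=2}^n\frac{10}{k_i}\le10+\frac{10}{3}\sum_{h\ge0}\Big(\frac{14}{15}\Big)^h=60.
\end{equation}
Next, there are at most $k_i$ indices $h>i$. For each of them, $\lambda_h\le(k_i+3)K^{j_h}$ and
\[
j_h<\frac{k_{i+1}}2\le\frac{3k_i}{10}+\frac12\le j_i+\frac32-\frac{k_i}{10}.
\]
Since $\sharp A_i\le3K^{j_i}$, it follows that
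\[
\lambda_i+\dots+\lambda_n\le\mu_i+CK^{j_i}\le\mu_i\exp\big(CK^{j_i}/\mu_i\big),\qquad C:=3+\sup_{k\ge3}k(k+3)K^{3/2-k/10}<\infty.
\]
Inserting this in \eqref{eq:integral} and using \eqref{eq:sum}, we obtain
\[
\P(y\text{ is open})\ge e^{-60C}\prod_{i=1}^n\frac1{\mu_i}.
\]
At most one ladder is open, so we may add these probabilities. By \eqref{eq:total}, the proposition holds with $\delta=e^{-60C}$. \qed

\begin{thebibliography}{9}

\bibitem{Aldous}
D.~Aldous.
Random partitions of the plane via Poissonian coloring and a self-similar process of coalescing planar partitions.
\emph{Ann. Probab.} 46, 2018. arXiv:1701.00131.

\bibitem{BBCS}
A.-L.~Basdevant, G.~Blanc, N.~Curien and A.~Singh.
Fractal properties of the frontier in Poissonian coloring.
arXiv:2302.07254, 2023.

\bibitem{BS}
A.-L.~Basdevant and A.~Singh.
Random sequential nearest-neighbor coloring on trees.
arXiv:2606.24793, 2026.

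\bibitem{BLPS}
I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm.
Group-invariant percolation on graphs.
\emph{Geom. Funct. Anal.} 9, 1999.

\bibitem{Huang}
X.~Huang.
Local limits and structures of nearest-predecessor random graphs.
arXiv:2611.29929, 2026.

\bibitem{LM}
L.~Lichev and D.~Mitsche.
New results for the random nearest neighbor tree.
arXiv:2108.13014, 2021.

\bibitem{PW}
M.~D.~Penrose and A.~R.~Wade.
Limit theory for the random on-line nearest-neighbor graph.
\emph{Random Structures Algorithms} 32, 2008.

\bibitem{Preater}
J.~Preater.
A species of voter model driven by immigration.
\emph{Statist. Probab. Lett.} 79, 2009.

\end{thebibliography}

\end{document}
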